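\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\z}{\mathbf z}
\newcommand{\f}{\mathbf f}
\newcommand{\bu}{\mathbf u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Prandtl ansatz for steady MHD: a short proof]{A short proof of the Prandtl boundary layer ansatz for steady MHD flows over a moving plate}
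\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords}: Prandtl expansion; steady magnetohydrodynamics; inviscid limit; near operators.}
\thanks{{\it AMS Subject Classification}: 76W05, 76D10, 35Q35.}

\begin{abstract}
We give a short proof of the theorem of Ding, Lin and Xie on the Prandtl expansion for the two-dimensional steady incompressible MHD equations over a moving, perfectly conducting plate. The boundary layer equations and the remainder equations are solved by contraction around operators with constant coefficients. For the velocity, one translation argument gives both the Sobolev estimate and the $L^\infty$ estimate. No cancellation of derivatives and no regularity theory at corners are needed. The tangential magnetic field may vanish and need not be much smaller than the velocity.
\end{abstract}
\maketitle

\section{Introduction}
We study the steady flow of a viscous, resistive fluid in the half-strip $\Omega=(0,L)\times(0,\infty)$. The velocity $\mathbf U=(U,V)$, the magnetic field $\mathbf H=(H,G)$ and the total pressure $P$ satisfy
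\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\mathbf U\cdot\nabla\mathbf U-\mathbf H\cdot\nabla\mathbf H+\nabla P=\nu\e\Delta\mathbf U,\\
&\mathbf U\cdot\nabla\mathbf H-\mathbf H\cdot\nabla\mathbf U=\kappa\e\Delta\mathbf H,\qquad \dv\mathbf U=\dv\mathbf H=0,
\end{aligned}\right.
\end{equation}
where $\nu,\kappa>0$ are fixed and $\e$ is small. The plate is a perfect conductor and moves with speed $u_b>0$:
\begin{equation}\label{wall}
(U,V,\p_YH,G)|_{Y=0}=(u_b,0,0,0).
\end{equation}
A shear flow $(u_e^0(Y),0,h_e^0(Y),0)$ solves \eqref{mhd} with $\e=0$, but in general it violates \eqref{wall}. Prandtl's ansatz repairs this in a layer of width
\[s=\sqrt\e .\]
Ding, Lin and Xie \cite{DLX} justified the ansatz for small $L$. Our aim is a short proof of their theorem.

Put $x=X$, $y=Y/s$, and group the unknowns into a tangential part and a normal part:
\[
w=(u,h)=(U,H),\qquad n=(v,g)=s^{-1}(V,G),\qquad \z=(w,n).
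\]
Let $e_1,e_2$ be the standard basis of $\mathbb R^2$, and set $D=\operatorname{diag}(\nu,\kappa)$, $\Delta_\e=\e\p_x^2+\p_y^2$, $\Pi p=(p_xe_1,\e^{-1}p_ye_1)$ and
\[
A(\xi)=\begin{pmatrix}\xi_1&-\xi_2\\-\xi_2&\xi_1\end{pmatrix},\qquad
B(\z,\tilde\z)=A(w)\tilde\z_x+A(n)\tilde\z_y .
\]
Matrices act separately on the two parts of $\z$. Then \eqref{mhd} becomes
\begin{equation}\label{scaled}
\cN(\z,p):=B(\z,\z)+\Pi p-D\Delta_\e\z=0,\qquad w_x+n_y=0 .
\end{equation}
The symmetric matrix $A(\xi)$ has eigenvalues $\xi_1\pm\xi_2$, and $|A(\xi)\zeta|\le|\xi|\,|\zeta|_1$, where $|\zeta|_1=|\zeta_1|+|\zeta_2|$. If $w_x+n_y=0$, the two magnetic components of $\cN(\z,p)$ are $E_y$ and $-E_x$, where
\begin{equation}\label{E}
E=E(\z)=vh-ug-\kappa(h_y-\e g_x).
\end{equation}

The expansion to be justified is
\begin{equation}\label{expansion}
(\z,p)=(\z_a,p_a)+\e^{\frac12+\gamma}(\z^\e,p^\e),
\end{equation}
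where $\z^\e=(w^\e,n^\e)$ is the remainder, $\z_a=(w_a,n_a)$, and
\begin{equation}\label{app}
w_a=w_e^0+w_p^0+s(w_e^1+w_p^1),\quad n_a=n_p^0+n_e^1+sn_p^1,\quad p_a=sp_e^1+\e p_p^2 .
\end{equation}
The ideal profiles (index $e$) are evaluated at $(x,Y)=(x,sy)$, and the boundary layer profiles (index $p$) at $(x,y)$.

\subsection{Boundary conditions}\label{sec:bc}
Call a function of one variable \emph{rapidly decreasing} if it is smooth and decays exponentially with all its derivatives. The data are $u_b$, a shear flow $w_e^0=(u_e^0,h_e^0)$ with $\p_Yw_e^0$ rapidly decreasing, and rapidly decreasing $\mathbb R^2$-valued functions $\bar w_0,\bar w_1,w_b^1,n_{b0},n_{bL}$. We write $w_e=(u_e,h_e)=w_e^0(0)$ and $\bar w_0=(\bar u_0,\bar h_0)$.

(I) The zeroth-order layer satisfies $n_p^0=\int_y^\infty\p_xw_p^0$ and
\[
w_p^0|_{x=0}=\bar w_0,\qquad (u_e+u_p^0,\ \p_yh_p^0)|_{y=0}=(u_b,0).
\]

(II) The ideal corrector satisfies
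\[
w_e^1|_{x=0}=w_b^1,\quad n_e^1|_{x=0}=n_{b0},\quad n_e^1|_{x=L}=n_{bL},\quad n_e^1|_{Y=0}=-n_p^0|_{y=0},
\]
and these values agree at the two corners. The induction equations force $n_e^1$ to be parallel to $w_e^0$ (Subsection \ref{sec:ideal}), so $n_{b0}=Q_0w_e^0$ and $n_{bL}=Q_Lw_e^0$ with scalar $Q_0,Q_L$. We assume that $Q_L$ is bounded independently of $L$.

(III) The first-order layer satisfies
\[
w_p^1|_{x=0}=\bar w_1,\qquad (u_p^1,\p_yh_p^1)|_{y=0}=-(u_e^1,\p_Yh_e^0)|_{Y=0},\qquad n_p^1|_{y=0}=0 .
\]
The layer equations determine the $x$-derivatives of $w_p^0$ and $w_p^1$ at $x=0$ from the data. We assume the usual parabolic compatibility at the corner $(0,0)$: the wall conditions on $w_p^0$ hold there with three $x$-derivatives, and those on $w_p^1$ with one.

(IV) The remainder satisfies
\[
\begin{gathered}
(u^\e,v^\e,\p_yh^\e,g^\e)|_{y=0}=0,\qquad (u^\e,v^\e,h^\e)|_{x=0}=0,\\
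(p^\e-2\nu\e\p_xu^\e,\ \p_yu^\e+\e\p_xv^\e,\ \p_xg^\e)|_{x=L}=0 .
\end{gathered}
\]
The stress-free conditions at $x=L$ are meant in the weak sense \eqref{weak}.

As in \cite{DLX}, the first-order profiles will be slightly regularized and cut off, depending on $\e$. Remark \ref{rk:exact} shows that the estimates also hold without the regularization.

\subsection{Main result and comments}
Let $\|\cdot\|$ be the norm of $L^2(\Omega,dx\,dy)$, let $\nabla_\e=(s\p_x,\p_y)$, and define
\[
\begin{gathered}
c_0=\min\Big\{\inf_Y\big(u_e^0-|h_e^0|\big),\ \inf_y\big(u_e+\bar u_0-|h_e+\bar h_0|\big)\Big\},\\
\sigma=\sup_YY|\p_Yw_e^0|_1+\sup_yy|\bar w_0'|_1 .
\end{gathered}
\]

\begin{theorem}\label{main}
Let the data be as in Subsection \ref{sec:bc}, and assume $2\sigma<c_0$. There is $L_0>0$, depending only on the data, such that the following holds for $0<L\le L_0$, $0<\gamma<\frac14$ and all sufficiently small $\e$. The problem \eqref{wall}, \eqref{scaled} has a solution of the form \eqref{expansion}, whose remainder belongs to $H^1\cap L^\infty$ and satisfies {\rm(IV)} and
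\begin{equation}\label{est}
\|\nabla_\e w^\e\|+\|\nabla_\e n^\e\|+\e^{\frac\gamma2}\|w^\e\|_{\infty}+\e^{\frac\gamma2+\frac12}\|n^\e\|_{\infty}\le1 .
\end{equation}
More precisely, $(w,n)=\e^{\frac12+\gamma}\z^\e$ does not depend on $\gamma$, and with $C_L$ independent of $\e$,
\begin{equation}\label{sharp}
\|\nabla_\e w\|+\|\nabla_\e n\|+\e^{\frac18}\|w\|_\infty+\e^{\frac12}\|n\|_\infty\le C_L\e^{\frac34}.
\end{equation}
\end{theorem}

Since the profiles are bounded uniformly in $\e$, \eqref{sharp} gives the inviscid limit.

\begin{corollary}
This solution satisfies, uniformly in $\Omega$,
\[
|(U,H)-w_e^0-w_p^0|\le C_L\e^{\frac12},\qquad |(V,G)-\sqrt\e\,(n_p^0+n_e^1)|\le C_L\e^{\frac34}.
\]
\end{corollary}

\begin{remark}
The hypotheses of \cite[Theorem 1.1]{DLX} imply $2\sigma<c_0$. There $u_e^0$ is positive (uniformly so, as its Appendix C requires), $u_e^0\gg h_e^0>0$, $h_e+\bar h_0\ge\vartheta_0>0$, and $u_e^0(sy)+\bar u_0\gg|h_e^0(sy)+\bar h_0|$. Letting $s\to0$ gives $c_0\ge\min\{\vartheta_0,\frac12\inf u_e^0\}$. Also $\sigma\le2\delta_0+\sigma_0$, where $\delta_0,\sigma_0$ are the two constants assumed there to be small. Finally, the assumption $|n_{bL}-n_{b0}|\lesssim L$ made there gives our bound on $Q_L$.
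\end{remark}

\begin{remark}\label{rk:reading}
Our formulation differs from that of \cite{DLX} in two respects.

First, the parabolic compatibility conditions and the parallelism in (II) are not listed in the theorem there. They are necessary for the profiles to which that theorem refers: Propositions 2.1 and 2.2 of \cite{DLX} assert regularity up to $x=0$ which implies the former, and the ideal equations imply the latter.

Second, \cite[\S1.1]{DLX} also lists $g^\e|_{x=0}=0$ and $h^\e|_{x=L}=0$, which we do not impose. The magnetic stream function solves the single second-order equation $E=0$, and this takes one condition on each side, not two. By Remark \ref{rk:unique}, a remainder satisfying the longer list, if there is one, is the remainder constructed here. We also omit a factor $\nu$ printed there in the shear stress, which is absent from the energy identity in \cite[Appendix B]{DLX}.
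\end{remark}

We recall the related work. For the steady Navier--Stokes equations, the Prandtl expansion over a moving plate was justified by Guo and Nguyen \cite{GN}. The form \eqref{app} of the expansion and the stress-free outflow condition come from their paper. A plate at rest is treated in \cite{GM,GI,GZ}. For unsteady MHD, Liu, Xie and Yang \cite{LXY1,LXY2} used the magnetic stream function to cancel the loss of a tangential derivative. The proof in \cite{DLX} combines this cancellation with an energy estimate, the positivity estimate of \cite{GN}, and an $L^\infty$ theory for the Stokes system in a domain with corners. The same scheme was extended to nonshear flows in \cite{DJL} and to a channel in \cite{BS}. Steady MHD shear layers over a plate at rest are studied in \cite{LYZ}.

The present proof differs from this scheme in four places.

(a) Both boundary layer problems and the remainder problem are compared with a problem whose convection term is $M\p_x$, where $M$ is a constant. For that problem the source controls $M\p_x$ of the solution with constant $1$, up to $O(\sqrt L)$. Restoring the true convection matrix costs $M-c_0$. The term $A(n)w_y$, which seems to lose a derivative, costs $2\sigma$ by Hardy's inequality. So the comparison is a contraction with factor close to $(M-c_0+2\sigma)/M<1$. This is an instance of Campanato's method of near operators \cite{C}.

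(b) The velocity equation is tested with $\bu(x,y)-\bu(x-\tau,y)$. This is admissible for a weak solution, and it yields every estimate we need, including the one in $L^\infty$. The device is Nirenberg's translation method in the form used by Savar\'e \cite{S}. The multiplier $\bu_x/u_a$, in essence, is that of \cite{GN}.

(c) The magnetic remainder is found from the stream function equation, as in \cite{LXY1}. With constant coefficients it reduces to an ordinary differential equation.

(d) The factorization of the Rayleigh operator used in \cite{GN} reduces the ideal corrector to one equation in divergence form. A truncated sine series deals with its corners.

Section \ref{sec2} constructs the approximate solution, and Section \ref{sec3} proves Theorem \ref{main}. The results on the boundary layer system and the two model estimates are proved in Appendices \ref{apA}--\ref{apC}.

\smallskip\noindent\emph{Notation.} Constants $C$ are independent of $L\le1$ and $\e$. Constants $C_L$ and $O(\cdot)$ terms may depend on $L$, and $o(1)$ tends to $0$ as $\e\to0$ with $L$ fixed. We put $\p_y^{-1}=\int_0^y$ and
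\[
M=\sup|w_e^0|_1+\sup|\bar w_0|_1,\qquad \eta=\frac{c_0-2\sigma}{4M},\qquad \|\z\|_\e^2=\|w\|^2+\e\|n\|^2 .
\]
We use Poincar\'e's inequality $\|\phi\|\le L\|\phi_x\|$ when $\phi|_{x=0}=0$, and Hardy's inequality $\|\phi/y\|\le2\|\phi_y\|$ when $\phi|_{y=0}=0$. Banach's fixed point theorem is used in the following form.
\begin{itemize}
\item[(FP)] On a Banach space let $\cK$ be linear with norm at most $1-2\eta$, let $\cQ$ be symmetric and bilinear with norm at most $\Lambda$, and let $\|R\|\le\eta^2/(2\Lambda)$. Then $f=\cK f-\cQ(f,f)-R$ has exactly one solution in the ball of radius $\eta/(2\Lambda)$, and $\|f\|\le\|R\|/\eta$.
\end{itemize}
Indeed, the right side has Lipschitz constant at most $1-\eta$ on that ball.

\section{Construction of approximate solution}\label{sec2}

\subsection{Zeroth-order boundary layer}
The function $w^0=w_e+w_p^0$ has to solve
\begin{equation}\label{prandtl}
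\cP(w^0):=\cB(w^0,w^0)-Dw^0_{yy}=0,\qquad \cB(w,z)=A(w)z_x-A(\p_y^{-1}w_x)z_y .
\end{equation}
The linearization of $\cP$ at $w$ is $\cL_wz=\cB(w,z)+\cB(z,w)-Dz_{yy}$. For $\mu>0$ put
\[
\|f\|_{(\mu)}=\|e^{\mu y}f\|,\qquad [f]_\mu=\sup_x\|e^{\mu y}(f,f_y)\|_{L^2_y},
\]
so that $|f|\le C[f]_\mu e^{-\mu y}$. Let $\cF_m$ be the space of $\mathbb R^2$-valued $f$ with $\p_x^jf|_{x=0}=0$ for $j<m$ and finite norm $\|f\|_{\cF_m}=\|\p_x^mf\|_{(\mu)}$. Let $z=Sf$ be the solution of the two heat equations
\[
Mz_x-Dz_{yy}=f,\qquad z|_{x=0}=0,\qquad (z_1,\p_yz_2)|_{y=0}=0 .
\]

\begin{lemma}\label{lem:near}
Let $\mu>0$ be small and $0\le m\le3$.

{\rm(i)} If $L$ is small, $f\in\cF_m$, $z=Sf$ and $0\le j\le m$, then $\p_x^jz|_{x=0}=0$ and
\begin{equation}\label{heat}
\|\p_x^{j+1}z\|_{(\mu)}+\|\p_x^jz_{yy}\|_{(\mu)}+[\p_x^jz]_\mu\le CL^{m-j}\|f\|_{\cF_m}.
\end{equation}

{\rm(ii)} Let $w|_{x=0}=w_e+\bar w_0$ and $[\p_x^jw]_\mu\le\Lambda$ for $1\le j\le m+1$. If $L$ is small, depending on $\Lambda$, then $I-\cL_wS$ has norm at most $1-2\eta$ on $\cF_m$.
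\end{lemma}

We fix $\mu<\frac12$ so that the lemma holds for both $\mu$ and $2\mu$, and so that $2\mu$ is below the decay rates of the finitely many rapidly decreasing functions of $y$ that occur.

\begin{proposition}\label{prop:zero}
For some $L_1>0$, problem \eqref{prandtl}, {\rm(I)} has a solution on $0\le x\le L_1$ with
\[
\|\p_x^{j+1}w_p^0\|_{(2\mu)}+\|\p_x^j\p_y^2w_p^0\|_{(2\mu)}+[\p_x^jw_p^0]_{2\mu}\le C,\qquad 0\le j\le3 .
\]
\end{proposition}

Both results are proved in Appendix \ref{apA}. From now on $L\le L_1$. Sobolev embedding on $(0,L_1)$ gives
\begin{equation}\label{p0}
|\p_x^j(w_p^0,\p_yw_p^0,n_p^0)|\le Ce^{-2\mu y},\qquad 0\le j\le2 .
\end{equation}
Put $\bar n(x)=-n_p^0(x,0)$ and $n^0=\bar n+n_p^0=-\p_y^{-1}w^0_x$. Integrating the second row of \eqref{prandtl} from the wall, we find
\begin{equation}\label{E0}
v^0h^0-u^0g^0=\kappa h^0_y .
\end{equation}
Letting $y\to\infty$ shows that $\bar n=\beta(x)w_e$ with a scalar $\beta$, and $\beta\in H^3(0,L_1)$. Next put
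\[
T=A(w^0)n^0_x+A(n^0)n^0_y-Dn^0_{yy}-A(w_e)\bar n_x,\qquad p_p^2=\int_y^\infty T_1 .
\]
By \eqref{p0}, $|T|+|T_x|\le Ce^{-2\mu y}$. The $x$-derivative of \eqref{E0}, together with $\bar n_x=\beta'w_e$, gives $T_2=0$. Hence
\begin{equation}\label{p2}
T+\p_yp_p^2\,e_1=0,\qquad \|\p_xp_p^2\|\le C .
\end{equation}

\subsection{The ideal MHD correctors}\label{sec:ideal}
In this subsection derivatives and norms refer to $(x,Y)$. The equations are $\p_xw_e^1+\p_Yn_e^1=0$ and
\begin{equation}\label{ideal}
A(w_e^0)\p_xw_e^1+A(n_e^1)\p_Yw_e^0+\p_xp_e^1\,e_1=0,\qquad
A(w_e^0)\p_xn_e^1+\p_Yp_e^1\,e_1=0 .
\end{equation}
Their second rows say that $v_e^1h_e^0-u_e^0g_e^1$ is constant, and it vanishes at $Y=0$. So $n_e^1$ is parallel to $w_e^0$. Put $a=(u_e^0)^2-(h_e^0)^2\ge c_0^2$, and for a scalar function $q$ define
\[
n_e^1=qw_e^0,\qquad w_e^1=w_b^1-\int_0^x\p_Yn_e^1,\qquad
p_e^1=\int_0^xaq_Y\,dx'-\int_0^Yaq_x|_{x=0}\,dY' .
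\]
Since $A(w_e^0)w_e^0=ae_1$, the first equation in \eqref{ideal} holds, and the left side of the second equals $e_1\int_0^x\dv(a\nabla q)$.

\begin{lemma}\label{lem:q}
There is a function $q$, equal to $Q_0$, $Q_L$, $\beta$ on $x=0$, $x=L$, $Y=0$ respectively, such that
\[
\|\dv(a\nabla q)\|_{L^2}\le C_Ls,\qquad |q|\le C+C_Ls,\qquad |\nabla q|\le C_L,
\]
and, for $i\le2$ and $j\le3$,
\[
\|\p_x^i\p_Y^jq\|_{L^2}+\sup_Y\|\p_x^i\p_Y^jq\|_{L^2_x}\le C_L\max\{1,s^{5-2(i+j)}\}.
\]
\end{lemma}

\begin{proof}
The function
\[
q_*=\beta(x)e^{-Y}+\Big(1-\frac xL\Big)\big(Q_0(Y)-Q_0(0)e^{-Y}\big)+\frac xL\big(Q_L(Y)-Q_L(0)e^{-Y}\big)
\]
has the required boundary values. Expand $\dv(a\nabla q_*)=\sum_{k\ge1}\Gamma_k(Y)\sin\lambda_kx$ with $\lambda_k=k\pi/L$, and let $\|\cdot\|_*$ be the norm of $L^2\cap L^\infty(0,\infty)$. Since $\beta\in H^3$, one integration by parts in $x$ gives $\|\Gamma_k\|_*+\|\Gamma_k'\|_*\le C_L/k$. Let $q_k\in H_0^1(0,\infty)$ solve
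\[
-(aq_k')'+\lambda_k^2aq_k=\Gamma_k .
\]
The energy estimate and the maximum principle give $c_0^2\lambda_k^2\|q_k\|_*\le\|\Gamma_k\|_*$. Using the equation, its derivative, and $\|q_k'\|_*^2\le C\|q_k\|_*\|q_k''\|_*$, we obtain
\[
\|q_k^{(j)}\|_*\le C_Lk^{j-3},\qquad 0\le j\le3 .
\]
Take $q=q_*+\sum_{k\le N}q_k\sin\lambda_kx$ with $N=\lceil1/\e\rceil$. Then $\dv(a\nabla q)=\sum_{k>N}\Gamma_k\sin\lambda_kx$. The $L^2$ bounds follow from Parseval's identity, and the bound on $\nabla q$ from $\sum k^{-2}<\infty$. For $N=\infty$ the series is an exact solution, so it is bounded by its boundary values. It differs from $q$ by at most $C_LN^{-2}$.
\end{proof}

It follows that $w_e^1,n_e^1$ and their first derivatives are bounded by $C_L$ in $L^2\cap L^\infty$. (For $\p_Yw_e^1$, use the bound on $\sup_Y\|\p_Y^2q\|_{L^2_x}$.) Moreover,
\begin{equation}\label{e1}
\|\nabla^2n_e^1\|_{L^2}+\sup_Y\|\nabla^2n_e^1\|_{L^2_x}+s\|\nabla^2w_e^1\|_{L^2}\le C_L .
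\end{equation}
The traces $b(x)=w_e^1(x,0)$ and $\rho(x)=\p_Yh_e^1(x,0)$ have derivatives $b'=-\p_Yn_e^1(x,0)$ and $\rho'=-\p_Y^2g_e^1(x,0)$. Hence
\begin{equation}\label{traces}
\|b\|_{H^2}+s\|b\|_{H^3}+\|\rho\|_{H^1}+s\|\rho\|_{H^2}+s^3\|\rho\|_{H^3}\le C_L .
\end{equation}

\subsection{First-order MHD boundary layer correctors}
Put $\cL=\cL_{w^0}$ and $r=y\,\p_Yw_e^0(0)+b(x)$. The equation of the first-order layer is $\cL w^1=\cG$, where
\[
\cG=-A(w_p^0)r_x-A(n_p^0)r_y-A(r)\p_xw_p^0+yA(b')\p_yw_p^0 .
\]

\begin{proposition}\label{prop:one}
For small $L$ there is $w^1=(u^1,h^1)$ with
\[
w^1|_{x=0}=\bar w_1+s\rho(0)e^{-y}e_2,\qquad (u^1,h^1_y)|_{y=0}=-(b_1,\ \p_Yh_e^0(0)+s\rho),
\]
such that $\|\cL w^1-\cG\|_{(\mu)}\le C_Ls$ and
\begin{equation}\label{p1}
[w^1]_\mu+[w^1_x]_\mu+[w^1_y]_\mu+\|w^1_{xx}\|_{(\mu)}+\e\|w^1_{xxx}\|_{(\mu)}\le C_L .
\end{equation}
\end{proposition}

\begin{proof}
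Let $\dot w_1(y)$ be the value of $w^1_x$ at $x=0$ prescribed by the equation and by $\bar w_1$; see \eqref{ode}. It does not depend on $\e$, because $b(0)=w_b^1(0)$ and $b'(0)=-n_{b0}'(0)$. By compatibility,
\[
\ell=\bar w_1+x\dot w_1-\big(b_1(x)-b_1(0)-xb_1'(0)\big)e^{-y}e_1
\]
satisfies the conditions on $w_p^1$ in (III). The function $\cG-\cL\ell$ vanishes at $x=0$. By \eqref{p0} and \eqref{traces}, its norm in $\cF_1$ is at most $C_L$. So Lemma \ref{lem:near}(ii) and a Neumann series give $f\in\cF_1$ with $\cL Sf=\cG-\cL\ell$ and $\|f\|_{\cF_1}\le C_L$.

Extend $f$ by zero to $x<0$, and let $\tilde f(x,\cdot)=s^{-1}\int_{x-s}^xf$. Then
\[
s^{-1}\|\tilde f-f\|_{\cF_0}+\|\tilde f\|_{\cF_1}+s\|\tilde f\|_{\cF_2}\le C_L .
\]
Take $w^1=\ell+S\tilde f+s\rho(x)e^{-y}e_2$. The claims follow from \eqref{heat}, \eqref{traces}, and the boundedness of $\cL S$ on $\cF_0$.
\end{proof}

Put $n^1=\int_y^\infty w^1_x$ and $d(x)=n^1(x,0)$. By \eqref{p1},
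\begin{equation}\label{n1}
|(w^1,w^1_x,w^1_y,n^1)|\le C_Le^{-\mu y},\qquad
\big\|\sup_ye^{\mu y}|(n^1_x,\e n^1_{xx})|\big\|_{L^2_x}\le C_L .
\end{equation}
In particular $\|d\|_{H^1}+\e\|d\|_{H^2}\le C_L$.

\subsection{Cut-off boundary layers}
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We complete the definition \eqref{app} by
\[
w_p^1=w^1+s\chi'(Y)\int_0^xd,\qquad n_p^1=n^1-\chi(Y)d .
\]
Then $\p_xw_a+\p_yn_a=0$, and $\z_a$ satisfies \eqref{wall} exactly. In particular $E(\z_a)=0$ on $y=0$.

\begin{proposition}\label{prop:app}
For small $\e$, the residual $\mathbf R=\cN(\z_a,p_a)$ satisfies
\begin{equation}\label{res}
\|\mathbf R\|_\e+s\|E(\z_a)\|\le C_L\e^{\frac34}.
\end{equation}
Moreover, with $\delta=CL+o(1)$,
\begin{equation}\label{coef}
\begin{gathered}
|M-A(w_a)|\le M-c_0+\delta,\qquad |\p_yw_a|_1\le\frac{\sigma+\delta}y+C_L\e,\qquad |\z_a|\le C,\\
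|\p_xw_a|=|\p_yn_a|\le Ce^{-\mu y}+C_Ls,\qquad \big\|\sup_y|\p_xn_a|\big\|_{L^2_x}\le C_L ,
\end{gathered}
\end{equation}
where the first bound is for the operator norm.
\end{proposition}

\begin{proof}
Write $\z_a=\z_o+\z_i$, where $\z_o$ depends on $(x,Y)$ and $\z_i$ decays in $y$:
\[
\z_o=\Big(w_e^0+sw_e^1+\e\chi'\int_0^xd,\ \ n_e^1-s\chi d\Big),\qquad
\z_i=(w_p^0+sw^1,\ n_p^0+sn^1).
\]

\emph{The outer terms.} With $\Delta=\p_x^2+\p_Y^2$, the two parts of $\cN(\z_o,sp_e^1)$ are
\[
\begin{gathered}
A(w_o)\p_xw_o+sA(n_o)\p_Yw_o+s\p_xp_e^1\,e_1-\e D\Delta w_o,\\
A(w_o)\p_xn_o+sA(n_o)\p_Yn_o+\p_Yp_e^1\,e_1-\e D\Delta n_o .
\end{gathered}
\]
Measure them in $L^2(dx\,dY)$. By \eqref{e1} and \eqref{n1}, $\Delta w_o=O(1)$ and $\Delta n_o=O(1/s)$. So the first part is $s$ times the left side of the first equation in \eqref{ideal}, plus $O(\e)$. The second part is the left side of the second equation, plus $O(s)$. By Lemma \ref{lem:q}, the two parts are $O(\e)$ and $O(s)$. Since $dy=dY/s$, we get $\|\cN(\z_o,sp_e^1)\|_\e\le C_L\e^{3/4}$.

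\emph{The inner terms.} The rest of $\mathbf R$ is
\begin{equation}\label{inner}
B(\z_a,\z_i)+B(\z_i,\z_o)-D\Delta_\e\z_i+\e\Pi p_p^2 .
\end{equation}
Taylor's formula and \eqref{e1} give the following, with errors measured in $L^2_x$ for each $y$:
\[
\begin{aligned}
(w_o,\p_xw_o,\p_yw_o)&=(w_e+sr,\ sr_x,\ sr_y)+O(\e(1+y^2)),\\
n_o&=\bar n-s(yb'+d)+O(\e(1+y^2)),\\
(\p_xn_o,\p_yn_o)&=(\bar n_x,0)+O(s(1+y)).
\end{aligned}
\]
We insert these in \eqref{inner}. The term $sA(w_a)n^1_x$ is left as it is; it lies in the normal part and is $O(s)$ in $L^2$. Everywhere else the errors multiply factors bounded by $C_Le^{-\mu y}$, by \eqref{p0} and \eqref{n1}. Since $n^1-d=-\p_y^{-1}w^1_x$, the two parts of \eqref{inner} are, in $L^2(dx\,dy)$,
\[
\cP(w^0)+s(\cL w^1-\cG)+O(\e)\qquad\text{and}\qquad T+\p_yp_p^2\,e_1+O(s).
\]
Here $O(\e)$ contains $\e\p_x^2w_i$ and $\e\p_xp_p^2$, while $O(s)$ contains $sn^1_{yy}=-sw^1_{xy}$ and $\e\p_x^2n_i$. These are controlled by \eqref{p0}, \eqref{p2}, \eqref{p1} and \eqref{n1}. By \eqref{prandtl}, \eqref{p2} and Proposition \ref{prop:one}, the $\|\cdot\|_\e$ norm of \eqref{inner} is $O(\e)$.

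\emph{The term $E(\z_a)$.} Since $n_e^1$ is parallel to $w_e^0$, we have $E(\z_o)=O(s)$ in $L^2(dx\,dY)$. The same Taylor formulas and \eqref{E0} give $E(\z_a)-E(\z_o)=O(s)$ in $L^2(dx\,dy)$. So $\|E(\z_a)\|\le C_Ls^{1/2}$, and \eqref{res} follows.

\emph{The coefficients.} We have $|w_a-w_e^0(sy)-\bar w_0(y)|\le CL+C_Ls$. The eigenvalues of $A(w_e^0(sy)+\bar w_0(y))$ are at most $M$. They are at least $c_0-o(1)$, as one sees by treating $y\le s^{-1/2}$ and $y\ge s^{-1/2}$ separately. Also $y|\p_yw_p^0-\bar w_0'|\le CL$ by \eqref{p0}. The remaining terms in \eqref{coef} are bounded by \eqref{p0}, Lemma \ref{lem:q} and \eqref{n1}.
\end{proof}

\section{Convergence estimates: proof of the main theorem}\label{sec3}

\subsection{Linear stability estimates}
In view of \eqref{E}, we use sources whose magnetic components have a potential. Let $\cH$ be the Banach space of
\[
\f=\big((f_1,F_y),(f_2,-F_x)\big),\qquad f_1,f_2\in L^2,\quad F\in H^1,\quad F|_{y=0}=0,
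\]
with the norm $\|\f\|_\cH=\|\f\|_\e+s\|F\|$. The only linear problem we solve is
\begin{equation}\label{model}
M\z_x-D\Delta_\e\z+\Pi p=\f,\qquad w_x+n_y=0,\qquad\text{with the conditions (IV).}
\end{equation}

\begin{proposition}\label{prop:lin}
Let $s\le L\le1$ and $\f\in\cH$. Then \eqref{model} has a unique solution $\z=\cS\f\in H^1$, and
\begin{gather}
M\|\z_x\|_\e\le\|\f\|_\e,\qquad \|\z_y\|_\e\le C\sqrt L\,\|\f\|_\e,\qquad M\|g\|\le\|F\|+C\|\f\|_\e,\label{lin1}\\
\e^{\frac18}\|w\|_\infty+s\|n\|_\infty\le C_L\|\f\|_\cH .\label{lin2}
\end{gather}
\end{proposition}

Problem \eqref{model} decouples, and the proposition is the sum of the next two lemmas.

For the velocity $\bu=(u,v)$, let $\langle\cdot,\cdot\rangle$ be the inner product of $\|\bu\|_\e^2=\|u\|^2+\e\|v\|^2$. Let $\mathcal V$ be the space of divergence-free $H^1$ fields that vanish on $x=0$ and on $y=0$, and put
\[
\mathfrak a(\bu,\tilde\bu)=\iint_\Omega2\e(u_x\tilde u_x+v_y\tilde v_y)+(u_y+\e v_x)(\tilde u_y+\e\tilde v_x).
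\]
With $f=(f_1,f_2)$, the weak form of the momentum equations and the stress-free conditions is
\begin{equation}\label{weak}
M\langle\bu_x,\tilde\bu\rangle+\nu\,\mathfrak a(\bu,\tilde\bu)=\langle f,\tilde\bu\rangle\qquad\text{for all }\tilde\bu\in\mathcal V .
\end{equation}
The pressure is recovered from de Rham's theorem, as usual.

\begin{lemma}\label{lem:vel}
Problem \eqref{weak} has a unique solution $\bu\in\mathcal V$, and
\[
M\|\bu_x\|_\e\le\|f\|_\e,\qquad \|\bu_y\|_\e\le C\sqrt L\,\|f\|_\e,\qquad \|u\|_\infty+s\|v\|_\infty\le C\|f\|_\e .
\]
\end{lemma}

For the magnetic field write $(h,g)=(\psi_y,-\psi_x)$, with $\psi=0$ on $x=0$ and on $y=0$. The magnetic equations in \eqref{model} say that the $L^2$ function $M\psi_x-\kappa\Delta_\e\psi-F$ is constant. So they are equivalent to
\begin{equation}\label{psi}
M\psi_x-\kappa\Delta_\e\psi=F,\qquad \psi|_{x=0}=\psi|_{y=0}=\psi_{xx}|_{x=L}=0 .
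\end{equation}

\begin{lemma}\label{lem:mag}
Let $s\le L\le1$ and $\Phi^2=\|F_y\|^2+\e\|F_x\|^2$. Problem \eqref{psi} has a unique solution in $H^2$. It belongs to $H^3$ and satisfies $h_y|_{y=0}=0$ and
\[
\begin{gathered}
M^2(\|h_x\|^2+\e\|g_x\|^2)\le\Phi^2,\qquad \|h_y\|+s\|g_y\|\le C\sqrt L\,\Phi,\\
M\|g\|\le\|F\|+C\Phi,\qquad \e^{\frac18}\|h\|_\infty+s\|g\|_\infty\le C_L(\Phi+s\|F\|).
\end{gathered}
\]
\end{lemma}

These lemmas are proved in Appendices \ref{apB} and \ref{apC}.

\subsection{Proof of Theorem \ref{main}}
We look for a solution $(\z_a+\z,\,p_a+p)$ in which $(\z,p)$ solves \eqref{model} for some $\f\in\cH$. The boundary conditions then hold, and \eqref{scaled} is equivalent to
\begin{equation}\label{fix}
\f=\cK\f-\cQ(\f,\f)-\mathbf R .
\end{equation}
Here, with $\z=\cS\f$ and $\tilde\z=\cS\tilde\f$,
\[
\cK\f=M\z_x-B(\z_a,\z)-B(\z,\z_a),\qquad \cQ(\f,\tilde\f)=\tfrac12\big(B(\z,\tilde\z)+B(\tilde\z,\z)\big).
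\]
The magnetic components of $\cK\f$, $\cQ(\f,\tilde\f)$ and $\mathbf R$ have the potentials
\[
F^\flat=-(M-u_a)g+ug_a-vh_a-v_ah,\qquad \tfrac12(v\tilde h+\tilde vh-u\tilde g-\tilde ug),\qquad E(\z_a),
\]
and all three vanish on $y=0$. By \eqref{res}, $\|\mathbf R\|_\cH\le C_L\e^{3/4}$. By Poincar\'e's and Hardy's inequalities and \eqref{lin1},
\begin{equation}\label{low}
\|w\|+s\|v\|\le CL\|\f\|_\e,\qquad s\|n\|\le C\|\f\|_\cH,\qquad \|n/y\|\le2\|w_x\|\le\frac2M\|\f\|_\e .
\end{equation}

\emph{The linear part.} We have
\[
\cK\f=(M-A(w_a))\z_x-A(n)\p_y\z_a-A(n_a)\z_y-A(w)\p_x\z_a .
\]
Using \eqref{coef}, \eqref{lin1} and \eqref{low}, we bound the four terms in turn:
\[
\begin{aligned}
\|(M-A(w_a))\z_x\|_\e&\le\frac{M-c_0+\delta}M\|\f\|_\e,\\
\|A(n)\p_y\z_a\|_\e&\le(\sigma+\delta+Cs)\|n/y\|+C_L\e\|n\|\le\frac{2(\sigma+\delta)}M\|\f\|_\e+C_Ls\|\f\|_\cH,\\
\|A(n_a)\z_y\|_\e&\le C\sqrt L\,\|\f\|_\e,\\
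\|A(w)\p_x\z_a\|_\e&\le C\|w\|+C_Ls\sup_x\|w\|_{L^2_y}\le(CL+C_Ls)\|\f\|_\e .
\end{aligned}
\]
Since $|M-u_a|\le|M-A(w_a)|$, the last bound in \eqref{lin1} gives
\[
s\|F^\flat\|\le\frac{M-c_0+\delta}M\,s\|F\|+C(s+L)\|\f\|_\e .
\]
Adding these bounds, we find
\[
\|\cK\f\|_\cH\le\big(1-4\eta+C\sqrt L+o(1)\big)\|\f\|_\cH .
\]
We now choose $L_0$ so that Section \ref{sec2} applies and $C\sqrt{L_0}\le\eta$. Then $\cK$ has norm at most $1-2\eta$ for $L\le L_0$ and small $\e$.

\emph{The nonlinear part.} We have
\[
\begin{gathered}
\|B(\z,\tilde\z)\|_\e\le C\|w\|_\infty\|\tilde\z_x\|_\e+C\|n\|_\infty\|\tilde\z_y\|_\e,\\
s\|v\tilde h-u\tilde g\|\le s\|v\|_\infty\|\tilde h\|+s\|u\|_\infty\|\tilde g\| .
\end{gathered}
\]
By \eqref{lin1}, \eqref{lin2} and \eqref{low}, the norm of $\cQ$ on $\cH$ is at most $C_L/s$.

Since $\e^{3/4}=o(s)$, (FP) gives a solution of \eqref{fix} with $\|\f\|_\cH\le C_L\e^{3/4}$. Now \eqref{sharp} follows from \eqref{lin1}, \eqref{lin2} and $n_y=-w_x$. The left side of \eqref{est} is therefore at most $C_L(\e^{\frac14-\gamma}+\e^{\frac18-\frac\gamma2})$, which is less than $1$ for small $\e$. \qed

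\begin{remark}\label{rk:unique}
Suppose that a remainder $\z^\e$ satisfies (IV), $g^\e|_{x=0}=0$, and \eqref{est} with any fixed constant on the right. Put $\z=\e^{\frac12+\gamma}\z^\e$, and let $\f$ be the left side of \eqref{model}. Poincar\'e's inequality now controls $\|g\|$, and the bounds above give $\f\in\cH$ with $\|\f\|_\cH=O(\e^{\frac12+\gamma})=o(s)$. Thus $\z=\cS\f$, and $\f$ solves \eqref{fix} in the ball where the solution is unique.
\end{remark}

\begin{remark}\label{rk:exact}
The exact, $\e$-independent profiles are obtained by taking $N=\infty$ in Lemma \ref{lem:q} and $w^1=\ell+Sf$ in Proposition \ref{prop:one}. This changes $w_e^1$ and $n_e^1$ by $O(s)$ in $H^1\cap L^\infty$, and $b$ by $O(s)$ in $H^1$. By Lemma \ref{lem:near} with $m=0$, it changes $w^1$ by $O(s)$ in the norm $\|\p_x\cdot\|_{(\mu)}+[\,\cdot\,]_\mu$. The bounds on $n^1$, $n^1_x$ and $\|d\|_{H^1}$ in \eqref{n1} hold for both versions. Hence the two versions of $\z_a$ differ by $O(\e^{3/4})$ in the norm on the left of \eqref{sharp}. So \eqref{est} and \eqref{sharp} also hold with the exact profiles, cut off as before.
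\end{remark}

\appendix
\section{Solvability of the MHD boundary layer system}\label{apA}

\begin{proof}[Proof of Lemma \ref{lem:near}]
(i) By density we may take $f\in C_c^\infty(\Omega)$. Then $z$ is given by the heat kernel and has Gaussian decay. Multiply the equation by $e^{2\mu y}z_x$ and integrate over $(0,x)\times(0,\infty)$:
\[
M\int_0^x\|e^{\mu y}z_x\|_{L^2_y}^2+\frac12\|e^{\mu y}D^{1/2}z_y(x)\|_{L^2_y}^2
=\int_0^x\!\!\int_0^\infty e^{2\mu y}(f-2\mu Dz_y)\cdot z_x .
\]
With $\Theta=\|f-2\mu Dz_y\|_{(\mu)}$, this gives $M\|z_x\|_{(\mu)}\le\Theta$ and $[z]_\mu\le C\Theta$. Hence $\Theta\le\|f\|_{(\mu)}+C\sqrt L\,\Theta$, and for small $L$
\begin{equation}\label{one}
M\|z_x\|_{(\mu)}\le(1+C\sqrt L)\|f\|_{(\mu)} .
\end{equation}
The equation then bounds $z_{yy}$, which proves \eqref{heat} for $m=0$. For $f\in\cF_m$ and $j\le m$ we have $\p_x^jSf=S\p_x^jf$ and $\|f\|_{\cF_j}\le L^{m-j}\|f\|_{\cF_m}$. This gives the general case.

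(ii) Since $\|\p_y^{-1}\xi\|_{L^\infty_y}\le C\|e^{\mu y}\xi\|_{L^2_y}$, Leibniz's rule gives, for any $\zeta$ and $z$,
\begin{multline}\label{prod}
\|\p_x^m(\cB(\zeta,z)+\cB(z,\zeta))\|_{(\mu)}\\
\le C\sum_{i+j=m}\Big([\p_x^i\zeta]_\mu\|\p_x^{j+1}z\|_{(\mu)}+\|\p_x^{i+1}\zeta\|_{(\mu)}[\p_x^jz]_\mu\Big).
\end{multline}
Put $w_0=w_e+\bar w_0$, $\zeta=w-w_0$ and $z=Sf$. Then
\[
f-\cL_wSf=Kz_x-\cB(\zeta,z)-\cB(z,\zeta),\qquad K\xi=(M-A(w_0))\xi+A(\p_y^{-1}\xi)\bar w_0' .
\]
By (i), the $x$-derivatives of order less than $m$ of this function vanish at $x=0$. By Hardy's inequality, for small $\mu$,
\[
\|K\xi\|_{(\mu)}\le\Big(M-c_0+2\sup_ye^{\mu y}y|\bar w_0'|_1\Big)\|\xi\|_{(\mu)}\le M(1-3\eta)\|\xi\|_{(\mu)} .
\]
Since $K$ commutes with $\p_x$, \eqref{one} gives $\|Kz_x\|_{\cF_m}\le(1-3\eta)(1+C\sqrt L)\|f\|_{\cF_m}$.

In \eqref{prod} we have $[\zeta]_\mu\le\Lambda L$ and $\|\p_x^{i+1}\zeta\|_{(\mu)}\le\Lambda\sqrt L$. If $i\ge1$, then $j<m$ and $\|\p_x^{j+1}z\|_{(\mu)}\le CL\|f\|_{\cF_m}$. So the right side of \eqref{prod} is at most $C\Lambda\sqrt L\,\|f\|_{\cF_m}$, and (ii) follows.
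\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
The formal derivatives $w_j=\p_x^jw^0|_{x=0}$ are found successively from equations of the form
\begin{equation}\label{ode}
A(w_0)w_{j+1}-A(\p_y^{-1}w_{j+1})\bar w_0'=\text{a known rapidly decreasing function}.
\end{equation}
This is a linear ordinary differential equation for $\p_y^{-1}w_{j+1}$. The matrix $A(w_0)$ has a bounded inverse and $\bar w_0'$ is rapidly decreasing. So the solution is unique and $w_{j+1}$ is rapidly decreasing. The same equation determines $\dot w_1$ in Proposition \ref{prop:one}.

Work with the weight $2\mu$, and put $W=\sum_{j\le3}x^jw_j/j!$. By compatibility, $W$ satisfies the initial and wall conditions for $w^0$. By construction, $\cP(W)\in\cF_3$, and $\|\cP(W)\|_{\cF_3}\le C\sqrt L$. The function $w^0=W+Sf$ solves \eqref{prandtl} if
\[
f=(I-\cL_WS)f-\cB(Sf,Sf)-\cP(W).
\]
On $\cF_3$ the linear part has norm at most $1-2\eta$, by Lemma \ref{lem:near}(ii). The symmetrized bilinear part has norm at most $C$, by \eqref{prod} and \eqref{heat}. So (FP) applies for a small $L=L_1$, and \eqref{heat} gives the stated bounds.
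\end{proof}

\section{Proof of Lemma \ref{lem:vel}}\label{apB}
We use Korn's inequality on a half-plane $\mathbb H$ \cite{N}: for every $\mathbf U\in H^1(\mathbb H)^2$,
\[
\|\nabla\mathbf U\|_{L^2(\mathbb H)}\le C\|\nabla\mathbf U+\nabla\mathbf U^T\|_{L^2(\mathbb H)} .
\]
(The usual lower-order term is removed by dilation.) Extend $\bu\in\mathcal V$ by zero to $\{x<L\}$, and apply this to $\mathbf U=(u,sv)$ in the variables $(x,Y)$. We get
\begin{equation}\label{korn}
\e\|\bu_x\|_\e^2+\|\bu_y\|_\e^2\le C\,\mathfrak a(\bu,\bu).
\end{equation}
Also $\langle\bu_x,\bu\rangle\ge0$, because $\bu$ vanishes at $x=0$. So the Lax--Milgram theorem gives existence and uniqueness.

For $0<\tau\le L$ put $\bu^\tau(x,y)=\bu(x-\tau,y)$ and $\delta_\tau\bu=\bu-\bu^\tau$. Then $\delta_\tau\bu\in\mathcal V$. The shift only moves a part of $\bu$ out of $\Omega$, so $\mathfrak a(\bu^\tau,\bu^\tau)\le\mathfrak a(\bu,\bu)$. Hence
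\[
2\mathfrak a(\bu,\delta_\tau\bu)=\mathfrak a(\delta_\tau\bu,\delta_\tau\bu)+\mathfrak a(\bu,\bu)-\mathfrak a(\bu^\tau,\bu^\tau)\ge\mathfrak a(\delta_\tau\bu,\delta_\tau\bu).
\]
Testing \eqref{weak} with $\delta_\tau\bu$ therefore gives
\begin{equation}\label{shift}
\frac\nu2\,\mathfrak a(\delta_\tau\bu,\delta_\tau\bu)\le\langle f-M\bu_x,\delta_\tau\bu\rangle .
\end{equation}
Divide by $\tau$ and let $\tau\to0$. We obtain $\langle f-M\bu_x,\bu_x\rangle\ge0$, so $M\|\bu_x\|_\e\le\|f\|_\e$. Returning to \eqref{shift} and using \eqref{korn}, we get
\begin{equation}\label{besov}
\|\delta_\tau\bu\|_\e\le C\tau\|f\|_\e,\qquad \|\p_y\delta_\tau\bu\|_\e\le C\sqrt\tau\,\|f\|_\e .
\end{equation}
Since $\delta_L\bu=\bu$, the case $\tau=L$ is the bound on $\bu_y$.

Finally, let $\phi$ be $u$ or $sv$, and put $\phi_\tau(x,y)=\tau^{-1}\int_{x-\tau}^x\phi$. By \eqref{besov},
\[
\|\delta_\tau\phi\|_{L^2_xL^\infty_y}^2\le2\|\delta_\tau\phi\|\,\|\p_y\delta_\tau\phi\|\le C\tau^{\frac32}\|f\|_\e^2 .
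\]
We have $\phi_\tau-\phi_{2\tau}=(2\tau)^{-1}\int_{x-\tau}^x\delta_\tau\phi$ and $\phi_L=L^{-1}\int_0^x\delta_L\phi$. So the Cauchy--Schwarz inequality gives
\[
\|\phi_\tau-\phi_{2\tau}\|_\infty\le C\tau^{\frac14}\|f\|_\e,\qquad \|\phi_L\|_\infty\le CL^{\frac14}\|f\|_\e .
\]
Summing over $\tau=2^{-j}L$, $j\ge1$, we obtain $\|\phi\|_\infty\le C\|f\|_\e$. \qed

\section{Proof of Lemma \ref{lem:mag}}\label{apC}
Take the Fourier sine transform in $y$, and keep the letters $\psi$ and $F$ for the transforms. For each frequency $k>0$, problem \eqref{psi} becomes
\begin{equation}\label{odek}
M\psi'-\kappa J=F,\qquad J=\e\psi''-k^2\psi,\qquad \psi(0)=\psi''(L)=0 .
\end{equation}
For almost every $k$ we have $F\in H^1(0,L)$, so any solution lies in $H^3(0,L)$. Until the last paragraph, norms are those of $L^2(0,L)$ and $\Phi=\|(kF,sF')\|$. The estimates will be uniform in $k$.

Multiply \eqref{odek} by $k^2\psi'$ and its derivative by $\e\psi''$, and add:
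\begin{equation}\label{id}
M(k^2\psi'^2+\e\psi''^2)+\frac\kappa2\big(k^4\psi^2-\e^2\psi''^2\big)'=k^2F\psi'+\e F'\psi'' .
\end{equation}
On integration over $(0,L)$ both boundary terms are nonnegative, so
\begin{equation}\label{m1}
M\|(k\psi',s\psi'')\|\le\Phi .
\end{equation}
This gives uniqueness for \eqref{odek}, and hence existence. Integration over $(0,x)$ gives $k^4\psi(x)^2\le\e^2\psi''(x)^2+C\Phi^2$. Integrating once more, we get $\|k^2\psi\|^2\le C(\e+L)\Phi^2$. Thus $\|J\|\le C\Phi$, and with \eqref{odek} and \eqref{m1} we arrive at
\begin{equation}\label{m2}
\|k^2\psi\|\le C\sqrt L\,\Phi,\qquad M\|\psi'\|\le\|F\|+C\Phi,\qquad \|(J,kJ,sJ')\|\le C\Phi .
\end{equation}

For the third derivatives, multiply the definition of $J$ by $\e k^2\psi''$ and integrate. Since $k^2\psi(L)=-J(L)$,
\[
\|\e k\psi''\|^2+\|sk^2\psi'\|^2=\e k^2\int_0^LJ\psi''-\e k^2J(L)\psi'(L).
\]
Write $J(L)\psi'(L)=\int_0^L(xJ\psi'/L)'$. The right side is then at most
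\[
2\|kJ\|\,\|\e k\psi''\|+\Big(\|sJ'\|+\frac sL\|J\|\Big)\|sk^2\psi'\| .
\]
As $s\le L$, we conclude that
\begin{equation}\label{m3}
\|\e k\psi''\|+\|sk^2\psi'\|\le C\Phi .
\end{equation}
The identities $k^3\psi=\e k\psi''-kJ$ and $\e\psi'''=J'+k^2\psi'$ bound the other two third derivatives.

Now return to $\Omega$ by Plancherel's theorem. The odd extension of $\psi$ in $y$ is in $H^3$, so $h_y=\psi_{yy}=0$ on $y=0$. The three $L^2$ estimates of the lemma follow from \eqref{m1}, \eqref{m2} and $g_y=-h_x$. Estimate \eqref{m3} says that $s\|h_{xy}\|+\e\|g_{xy}\|\le C\Phi$. For any $\phi$,
\[
\|\phi\|_\infty^2\le2\sup_x\|\phi\|_{L^2_y}\|\phi_y\|_{L^2_y},\qquad
\sup_x\|\phi\|_{L^2_y}^2\le L^{-1}\|\phi\|^2+2\|\phi\|\,\|\phi_x\| .
\]
Put $\Phi_1=\Phi+s\|F\|$, and apply the second inequality to $h$, $h_y$, $g$ and $g_y$. Their norms in $L^\infty_xL^2_y$ are at most $C_L\Phi_1$ times $1$, $s^{-1/2}$, $s^{-1}$ and $s^{-1}$ respectively. The first inequality then gives $\|h\|_\infty\le C_Ls^{-1/4}\Phi_1$ and $\|g\|_\infty\le C_Ls^{-1}\Phi_1$. \qed

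\begin{thebibliography}{99}
\bibitem{BS} D. Bian, Z. Si, Boundary layer expansions of the steady MHD equations in a bounded domain, arXiv:2405.09726.

\bibitem{C} S. Campanato, On the condition of nearness between operators, Ann. Mat. Pura Appl. 167 (1994) 243--256.

\bibitem{DJL} S. Ding, Z. Ji, Z. Lin, Validity of Prandtl layer theory for steady magnetohydrodynamics over a moving plate with nonshear outer ideal MHD flows, J. Differential Equations 278 (2021) 220--293.

\bibitem{DLX} S. Ding, Z. Lin, F. Xie, Verification of Prandtl boundary layer ansatz for the steady electrically conducting fluids with a moving physical boundary, arXiv:2001.00324. Numbered references are to the arXiv text.

\bibitem{GZ} C. Gao, L. Zhang, On the steady Prandtl boundary layer expansions, arXiv:2001.10700.

\bibitem{GM} D. G\'erard-Varet, Y. Maekawa, Sobolev stability of Prandtl expansions for the steady Navier--Stokes equations, Arch. Ration. Mech. Anal. 233 (2019) 1319--1382.

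\bibitem{GI} Y. Guo, S. Iyer, Validity of steady Prandtl layer expansions, arXiv:1805.05891.

\bibitem{GN} Y. Guo, T. Nguyen, Prandtl boundary layer expansions of steady Navier--Stokes flows over a moving plate, Ann. PDE 3 (2017), Art. 10.

\bibitem{LXY1} C.-J. Liu, F. Xie, T. Yang, MHD boundary layers theory in Sobolev spaces without monotonicity I: well-posedness theory, Comm. Pure Appl. Math. 72 (2019) 63--121.

\bibitem{LXY2} C.-J. Liu, F. Xie, T. Yang, Justification of Prandtl ansatz for MHD boundary layer, SIAM J. Math. Anal. 51 (2019) 2748--2791.

\bibitem{LYZ} C.-J. Liu, T. Yang, Z. Zhang, Validity of Prandtl expansions for steady MHD in the Sobolev framework, SIAM J. Math. Anal. 55 (2023) 2377--2410.

\bibitem{N} J. A. Nitsche, On Korn's second inequality, RAIRO Anal. Num\'er. 15 (1981) 237--248.

\bibitem{S} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal. 152 (1998) 176--201.
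\end{thebibliography}
\end{document}
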